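\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf A short proof of the 1/3-2/3 Conjecture\\ for $N$-free ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two elements of a finite ordered set form a balanced pair if each precedes the
other in at least one third of the linear extensions. Zaguia showed that such a
pair exists in every finite $N$-free ordered set other than a chain. We give a
short direct proof: one extremal choice selects the pair, and one swap shows
that it is balanced.
\end{abstract}

\section{Introduction}

Let $P=(V,\leq)$ be a finite ordered set. A \emph{linear extension} of $P$ is a
total order $\preceq$ on $V$ in which $x\prec y$ holds for all $x<y$. We write
$\mathbb{P}$ for the uniform probability on the linear extensions of $P$. A pair
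$(x,y)$ is \emph{balanced} if $1/3\leq\mathbb{P}(x\prec y)\leq 2/3$. Such pairs
are useful in sorting, since comparing their two elements rules out at least a
third of the linear extensions whatever the outcome.

According to the 1/3-2/3 Conjecture of Kislitsyn~\cite{ki}, posed independently
by Fredman and by Linial~\cite{li}, chains are the only finite ordered sets with
no balanced pair. The classical cases include width two~\cite{li},
semiorders~\cite{br1} and height two~\cite{tgf}; more are listed in the
surveys~\cite{br2,cp}. A recent preprint of Aguilera~\cite{ag}, which builds on
work of Bai and Chan and on a proof proposed by Heilman, presents a long
computer-assisted proof of the whole conjecture. None of these results is used
here.

If $x<y$ and nothing lies strictly between them, then $y$ is an \emph{upper
cover} of $x$ and $x$ is a \emph{lower cover} of $y$. Four distinct elements
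$(a,b,c,d)$ form an $N$ if $a$ and $c$ are lower covers of $b$, $c$ is a lower
cover of $d$, and the other three pairs are incomparable. An ordered set with no
$N$ is \emph{$N$-free}. Our purpose is to reprove the following theorem.

\begin{theorem}[Zaguia~\cite{za1}]\label{main}
If a finite ordered set is $N$-free and is not a chain, then it has a balanced
pair.
\end{theorem}

The proof in~\cite{za1} has two stages. It first analyses the levels of $P$ to
find two elements with the same lower covers and only a chain above each.
Following Linial~\cite{li}, it then shows that the position of one element along
the chain of the other has a monotone distribution, and examines where the
partial sums cross $1/2$. The second stage was later formulated more generally,
through the double ladders of Eppstein~\cite{ep} and the good pairs of
Zaguia~\cite{za2}. Peczarski~\cite{pe} extended Theorem~\ref{main} by proving
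the stronger Gold Partition Conjecture for a wider class.

We replace both stages by a single extremal choice, which involves the order and
the probabilities together. Only the chosen pair and at most one upper cover
then matter. The levels, the chains, the monotone distribution and the separate
lemma on critical pairs in~\cite{za1} are no longer needed.

The ingredients come from earlier work. Lemma~\ref{covers} is a form of a
standard fact, stated without proof in~\cite[Lemma~2]{za1}. The swap is the one
used in~\cite{li,za1}, and related counts on three elements appear
in~\cite{br1} and in the introduction of~\cite{ag}. The closest precedent for
our choice is in~\cite[Section~3.2]{ep}, where Eppstein takes the last element
of a given ladder that precedes a fixed element with probability at least $1/3$.
What we add is to let both elements vary over $P$, so that no ladder has to be
found or analysed.

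\section{Proof of Theorem~\ref{main}}

For $x\in V$ put $D(x):=\{w\in V: w<x\}$. The absence of an $N$ enters only
through the following fact.

\begin{lemma}\label{covers}
If $P$ is $N$-free and $u,v$ are distinct upper covers of $x$, then $D(u)=D(v)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $t<v$ for every lower cover $t$ of $u$.
This is clear if $t=x$. Otherwise $t$ and $x$ are incomparable, as are $u$ and
$v$, and $v\not\leq t$ since $v\not<u$. So $t<v$, or else $(t,u,x,v)$ would be
an $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be $N$-free and not a chain. Call an ordered pair $(x,y)$ of distinct
elements a \emph{candidate} if
\[
D(y)\subseteq D(x)\qquad\text{and}\qquad \mathbb{P}(x\prec y)\geq\frac13 .
\]
Any two distinct elements $u,v$ with $D(u)=D(v)$ form a candidate in at least
one order. Such elements exist: remove least elements from $P$ one after another
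for as long as possible, and take two minimal elements of what remains. Choose a
candidate $(x,y)$ with $|D(x)|$ as large as possible. We show that
$\mathbb{P}(x\prec y)<2/3$, so that $(x,y)$ is balanced.

Let $B$ be the event that some element $w>x$ precedes $y$. We claim that
$\mathbb{P}(B)<1/3$. By Lemma~\ref{covers}, two upper covers of $x$ would form a
candidate contradicting our choice, so $x$ has at most one. If it has none, then
$B$ is empty. If it has one, say $z$, then every $w>x$ satisfies $w\geq z$, so
$B$ is the event $z\prec y$. Since $D(y)\subseteq D(x)\subsetneq D(z)$, we have
$z\neq y$, and our choice forces $\mathbb{P}(z\prec y)<1/3$. This proves the
claim.

Now take a linear extension outside $B$ in which $x\prec y$, and swap $x$ and
$y$. The element $y$ moves earlier but stays after all of $D(y)$, because
$D(y)\subseteq D(x)$. The element $x$ moves later but stays before every $w>x$,
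because $w\neq y$ (as $x\notin D(y)$) and $w$ did not precede $y$. The result is
therefore a linear extension in which $y\prec x$. Swapping is injective, so
\[
\mathbb{P}(x\prec y)-\mathbb{P}(B)\;\leq\;\mathbb{P}(y\prec x)
\;=\;1-\mathbb{P}(x\prec y).
\]
Hence $\mathbb{P}(x\prec y)\leq\frac12\bigl(1+\mathbb{P}(B)\bigr)<\frac23$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} A.~Aguilera, A gap above one third in the balance constants of
finite posets, preprint, 2026, arXiv:2612.27594.

\bibitem{br1} G.~R.~Brightwell, Semiorders and the 1/3--2/3 conjecture,
\emph{Order} 5 (1989), 369--380.

\bibitem{br2} G.~R.~Brightwell, Balanced pairs in partial orders,
\emph{Discrete Math.} 201 (1999), 25--52.

\bibitem{cp} S.~H.~Chan and I.~Pak, Linear extensions of finite posets, 2023,
arXiv:2311.02743.

\bibitem{ep} D.~Eppstein, Antimatroids and balanced pairs, \emph{Order} 31
(2014), 81--99; arXiv:1302.5967.

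\bibitem{ki} S.~S.~Kislitsyn, Finite partially ordered sets and their associated
sets of permutations, \emph{Mat. Zametki} 4 (1968), 511--518.

\bibitem{li} N.~Linial, The information-theoretic bound is good for merging,
\emph{SIAM J. Comput.} 13 (1984), 795--801.

\bibitem{pe} M.~Peczarski, Comments on the Golden Partition Conjecture,
\emph{Contrib. Discrete Math.} 12(1) (2017), 106--109.

\bibitem{tgf} W.~T.~Trotter, W.~V.~Gehrlein and P.~C.~Fishburn, Balance theorems
for height-2 posets, \emph{Order} 9 (1992), 43--53.

\bibitem{za1} I.~Zaguia, The 1/3-2/3 Conjecture for $N$-free ordered sets,
\emph{Electron. J. Combin.} 19(2) (2012), \#P29; arXiv:1107.5626.

\bibitem{za2} I.~Zaguia, The 1/3-2/3 Conjecture for ordered sets whose cover
graph is a forest, \emph{Order} 36 (2019), 335--347; arXiv:1610.00809.

\end{thebibliography}

\end{document}
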